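\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\ME}{\mathbb E}
\newcommand{\MP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Poi}{\operatorname{Poi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{The exact asymptotic minimax risk for causal effects\\ with high-dimensional discrete covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider estimating an average treatment effect from $n$ observations with a binary outcome, when the confounder has $d$ categories and the propensity scores lie in $[\epsilon,1-\epsilon]$. For fixed $\epsilon$ and $d\lesssim n\log n$, the minimax mean squared error is known to have order $1/n+d^2/(n\log n)^2$. We determine it up to a factor $1+o(1)$, uniformly over all $d\ge2$ and all $\epsilon$ bounded away from $1/2$, as $n\epsilon\to\infty$. For fixed $\epsilon$ and $d=o(n\log n)$, it is asymptotic to $\frac{1}{4\epsilon(1-\epsilon)n}+\beta(\epsilon)^2\frac{d^2}{n^2\log^2d}$, where $\beta(\epsilon)$ is a Bernstein-type constant of best polynomial approximation. We also find the limiting risk when $d$ is of order $n\log n$ or larger. Under weak positivity, $\epsilon\to0$, the whole risk curve has a closed form in terms of the hyperbolic secant. The same results hold for a single counterfactual mean.
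\end{abstract}

\section{Introduction}

Adjusting for several discrete confounders divides a sample into many small strata. A stratum with no treated or no untreated subject gives no direct estimate of its treatment effect. When such strata are common, classical efficiency theory \citep{hahn} no longer describes the error in estimating the average treatment effect (ATE).

\citet{zeng} made this precise for a covariate with $d$ categories. They showed that the regression, weighting and doubly robust estimators have mean squared error $O(d^2/n^2+1/n)$. Their main lower bound states that no estimator improves on the order $d^2/(n\log n)^2+1/n$ when $d\lesssim n\log n$. \citet{tan} then attained this order for a fixed positivity constant $\epsilon$, by combining the plug-in estimator in large strata with a polynomial estimator in small ones. These results determine the risk up to unspecified factors depending on $\epsilon$. They do not give the price of an additional category, the limiting risk when $d\asymp n\log n$, or the risk when $\epsilon$ shrinks.

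The methods in this area come from the estimation of nonsmooth functionals by polynomial approximation and moment matching \citep{lns,jiao,wy16,wy19}. \citet{ma} used Chebyshev polynomials for the related problem of off-policy evaluation with a known minimum exploration probability. The model for our result is \citet{cailow}, who expressed the sharp minimax constant for the $\ell_1$ norm of a Gaussian mean through Bernstein's constant. We borrow two further ideas. From \citet{pw} we take the duality between least favorable priors and separable estimators, together with the use of complex analysis to evaluate it. From \citet{bernstein} we take the passage from polynomials to entire functions of exponential type; see also \citet{ganzburg}.

Our contributions are as follows.
\begin{enumerate}
\item We find the minimax risk up to a factor $1+o(1)$, uniformly in $d$ and in $\epsilon\le\bar\epsilon<1/2$ (Theorem~\ref{thm:main}). It is the worst-case efficiency bound plus the square of a bias that depends on $(n,d)$ only through $d/(n\log d)$.
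\item For $d=o(n\log n)$, we identify the leading constant as $\lim_m m^2E_m$. Here $E_m$ is the multivariate approximation error that \citet{zeng} bounded from below by a one-dimensional restriction (Proposition~\ref{prop:rho} and Corollary~\ref{cor:main}).
\item When $\epsilon\to0$, we give the risk in closed form for every $d$ (Theorem~\ref{thm:weak}). For fixed $\epsilon$, we give explicit bounds on the constant that are sharp at both ends of $(0,1/2)$. For the counterfactual mean we compute it exactly when $\epsilon\ge0.48$ (Proposition~\ref{prop:beta}).
\end{enumerate}
Section~\ref{sec:setup} describes the model. Section~\ref{sec:ate} states the main theorem and the upper and lower bounds behind it. Section~\ref{sec:pos} evaluates the constants, and Section~\ref{sec:disc} lists what remains open. The proofs are in the appendix.

\section{Setup and Notation}\label{sec:setup}

\subsection{Data Generating Process}

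The data are $n$ independent copies of $(X,A,Y)\in[d]\times\{0,1\}^2$. Write
\[
p_k=\MP(X=k),\qquad \pi_k=\MP(A=1\mid X=k),\qquad \mu_{ak}=\MP(Y=1\mid X=k,A=a).
\]
The model $\mathcal D(\epsilon)$ consists of all laws with $\pi_k\in I_\epsilon:=[\epsilon,1-\epsilon]$ for every $k$, where $0<\epsilon<1/2$. Without a subscript, $\pi$ is the usual constant.

We describe a category by a vector $x\in\R_+^4$ of probabilities or expected counts of $(A,Y)=(1,1),(1,0),(0,0),(0,1)$. Put
\[
t_1=x_1+x_2,\quad t_0=x_3+x_4,\quad v_1=x_1-x_2,\quad v_0=x_3-x_4,\quad \lambda=t_0+t_1 .
\]
These linear forms are also used on $\C^4$. Let $u_a=t_a/\lambda$, $u=u_1$ and $\theta_a=v_a/t_a$, with $0/0=0$. Thus $u$ is the propensity score, $\theta_1=2\mu_1-1$ and $\theta_0=1-2\mu_0$. Conversely,
\[
x(\lambda,u,\theta)=\tfrac\lambda2\big(u(1+\theta_1),\,u(1-\theta_1),\,(1-u)(1+\theta_0),\,(1-u)(1-\theta_0)\big).
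\]
Positivity confines $x$ to the convex cone $\K_\epsilon=\{x\in\R^4_+:\epsilon\lambda\le t_1\le(1-\epsilon)\lambda\}$. Let $\K_\epsilon(T)$ be its part with $\lambda\le T$.

\subsection{Causal Assumptions and Other Notation}

Under consistency, positivity and no unmeasured confounding, $\psi_a=\sum_kp_k\mu_{ak}$ is the mean of the potential outcome $Y^a$, and $\psi=\psi_1-\psi_0$ is the ATE. Only positivity is used below. To treat $\psi_1$ and $\psi$ together, fix $\omega\in\{0,1\}$, put $\omega_1=1$ and $\omega_0=\omega$, and define
\[
f(x)=\frac\lambda2(\theta_1+\omega\theta_0),\qquad V_\epsilon=\frac14\Big(\frac1\epsilon+\frac{\omega}{1-\epsilon}\Big).
\]
Let $\Psi$ be the sum of $f$ over the probability vectors of the $d$ categories. Then $\Psi=\psi_1-1/2$ if $\omega=0$, and $\Psi=\psi$ if $\omega=1$. The number $V_\epsilon$ is the largest efficiency bound in the model. We suppress $\omega$ from the notation and study
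\[
R^*(d,n,\epsilon)=\inf_{\hat\Psi}\sup_{\MP\in\mathcal D(\epsilon)}\ME_\MP\big[(\hat\Psi-\Psi)^2\big],
\]
which is nondecreasing in $d$. Throughout,
\[
L=\log d,\qquad \kappa=\frac d{nL},\qquad \xi=\frac{d}{n\epsilon L}.
\]
A sequence of triples $(d,n,\epsilon)$ is \emph{regular} if $d\to\infty$, $n\epsilon\to\infty$ and $\xi$ is bounded. We write $a_n\sim b_n$ if $a_n/b_n\to1$.

For $x\in\R^4_+$, let $P_x$ be the law of four independent Poisson counts with means $x_i$, and let $\ME_x$ be its expectation. For $z\in\C^4$, let $|z|=\sum_i|z_i|$ and
\[
q(z)=\Big\{\tfrac12\sum_i(|z_i|-\Re z_i)\Big\}^{1/2}.
\]
An entire function $g$ that is real on $\R$ has \emph{bandwidth} $\tau$ if $|g(w^2)|\le Ce^{\tau|\Im w|}$ for some $C$ and all $w\in\C$.

\section{Average Treatment Effects}\label{sec:ate}

We first define the limiting bias. A \emph{weight} is a series
\begin{equation}\label{eq:series}
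G(\lambda,u)=\sum_{j\ge0}\lambda^jP_j(u),\qquad P_j\text{ a real polynomial of degree at most }j,
\end{equation}
that converges for $\lambda\in\C$ and $u\in I_\epsilon$ and satisfies $|G(w^2,u)|\le Ce^{2|\Im w|}$ there, for some $C$. Weights are estimable substitutes for the inverse propensity scores $1/u_a$. For two such series, let
\[
\Delta(\lambda,u)=\frac\lambda2\sum_{a=0}^1\big|\omega_a-u_aG_a(\lambda,u)\big|.
\]
This is the largest error of $\frac12\sum_av_aG_a$ as an approximation to $f$, over $\theta\in[-1,1]^2$. Call $(b_0,b_1)\in\R_+^2$ \emph{attainable} if some weights satisfy $\Delta\le b_0+b_1\lambda$ on $[0,\infty)\times I_\epsilon$. Define
\begin{align*}
\rho_\epsilon(\kappa)&=\inf\{\kappa b_0+b_1:(b_0,b_1)\text{ attainable}\},\\
\beta(\epsilon)&=\inf\{b_0:(b_0,0)\text{ attainable}\}.
\end{align*}
Finally, let
\[
E_m(\epsilon)=\min_{\deg Q\le m}\ \max_{x\in\K_\epsilon(1)}|f(x)-Q(x)|
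\]
be the error of best polynomial approximation. For $\omega=0$ and $m\ge1$, this is the error of approximating $p_k\mu_{1k}$ by a polynomial in $(p_k,p_k\pi_k,p_k\pi_k\mu_{1k})$, as in \citet[Section 3.2]{zeng}.

\begin{prop}\label{prop:rho}
The function $\rho_\epsilon$ is positive, concave and nondecreasing on $(0,\infty)$, and
\[
\lim_{\kappa\to0}\frac{\rho_\epsilon(\kappa)}\kappa=\beta(\epsilon)=\lim_{m\to\infty}m^2E_m(\epsilon)\in(0,\infty),\qquad
\lim_{\kappa\to\infty}\rho_\epsilon(\kappa)=\frac{1-2\epsilon}{2(1-\omega\epsilon)} .
\]
\end{prop}

\begin{theorem}\label{thm:main}
Fix $\bar\epsilon<1/2$. As $n\epsilon\to\infty$, uniformly over $d\ge2$ and $0<\epsilon\le\bar\epsilon$,
\[
R^*(d,n,\epsilon)=(1+o(1))\left[\frac{V_\epsilon}{n}+\rho_\epsilon\Big(\frac d{n\log d}\Big)^2\right].
\]
\end{theorem}

Combining the two statements gives the sharp form of the known rate.

\begin{corollary}\label{cor:main}
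If $\epsilon$ is fixed and $2\le d=o(n\log n)$, then
\[
R^*(d,n,\epsilon)\sim\frac{V_\epsilon}n+\beta(\epsilon)^2\Big(\frac d{n\log d}\Big)^2 .
\]
\end{corollary}

For fixed $\epsilon$, these results have three consequences.
\begin{itemize}
\item If $d/(\sqrt n\log n)\to c\in[0,\infty)$, then $nR^*\to V_\epsilon+4\beta(\epsilon)^2c^2$. The classical worst-case bound $V_\epsilon/n$ is therefore attainable exactly when $d=o(\sqrt n\log n)$.
\item If $d\sim n^{\gamma}$ with $1/2<\gamma\le1$, the minimax root mean squared error is asymptotic to $\beta(\epsilon)d/(\gamma n\log n)$. The constant distinguishes $\log d$ from $\log n$, although the rate does not.
\item If $d\sim cn\log n$ with $c>0$, then $R^*\to\rho_\epsilon(c)^2$.
\end{itemize}

\begin{remark}
The risk is the same if $Y$ may take any value in $[0,1]$. Binary outcomes form a submodel, and a general $Y$ can be replaced by a Bernoulli$(Y)$ draw without changing $\Psi$.
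\end{remark}

\subsection{Upper Bound}

Let $H(z)=\sum_{j\in\mathbb N^4}h_jz^j$ be an entire function with real coefficients that satisfies
\begin{equation}\label{eq:growth}
|H(z)|\le C\epsilon^{-1}(1+\epsilon|z|)^Ce^{\sigma q(z)}\quad(z\in\C^4),\qquad\text{with }0<\sigma<2 .
\end{equation}
Write $(N)_j$ for the product of the falling factorials $(N_i)_{j_i}$. The finite sum
\[
\phi_H(N)=\sum_jh_jL^{|j|-1}(N)_j
\]
is unbiased for $H(Lx)/L$ under $P_x$. As in \citet{jiao}, \citet{wy16} and \citet{tan}, we use such an estimator in small categories and the plug-in estimator elsewhere. To keep the constant, only a vanishing fraction of the data is spent on this choice.

Set $\gamma=\epsilon/L^2$ and $n'=(n-n^{2/3})/(1+\gamma)$. Draw $M\sim\Poi(n-n^{2/3})$, and return $0$ if $M>n$. Otherwise, assign each of the first $M$ observations independently to a pilot sample with probability $\gamma/(1+\gamma)$, and to the main sample if it is not so assigned. Let $N_k\in\mathbb N^4$ be the main counts in category $k$, and let $N'_k$ be its total pilot count. Return
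\begin{equation}\label{eq:est}
\hat\Psi_H=\frac1{n'}\sum_{k=1}^d\big\{\phi_H(N_k)I(N_k'=0)+f(N_k)I(N_k'>0)\big\}.
\end{equation}
Averaging over the auxiliary randomness can only reduce the risk.

\begin{theorem}\label{thm:upper}
Consider a regular sequence. Suppose that $H$ satisfies \eqref{eq:growth} with $C$ and $\sigma$ fixed along the sequence, and that $|f-H|\le b_0+b_1\lambda$ on $\K_\epsilon$. Then
\[
\sup_{\MP\in\mathcal D(\epsilon)}\ME_\MP\big[(\hat\Psi_H-\Psi)^2\big]\le(1+o(1))\Big[\frac{V_\epsilon}n+(\kappa b_0+b_1)^2\Big]+o(\xi^2).
\]
\end{theorem}

The threshold $\sigma<2$ arises because each category contributes a variance of order $d^{\sigma/2+o(1)}$ at most, when $\epsilon$ is fixed. The sum of these contributions is negligible against a squared bias of order $(d/L)^2$.

There is one obstacle to applying Theorem~\ref{thm:upper} to weights. Condition \eqref{eq:growth} involves every complex direction, whereas a weight is controlled only for $u\in I_\epsilon$ and may grow much faster for other $u$. The next lemma shows that this does not affect the constant.

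\begin{lemma}\label{lem:reg}
Let $(b_0,b_1)$ be attainable for $\epsilon_0\in(0,1/2)$, and let $\eta>0$. There are $\sigma<2$ and a function $H$ such that $|f-H|\le b_0+\eta+b_1\lambda$ on $\K_\epsilon$ for all $\epsilon$ near $\epsilon_0$. Moreover, $H$ is a finite sum of products $Q(z)g(\lambda)\tilde g(t_a)$, where $Q$ is a real polynomial and the bandwidths of $g$ and $\tilde g$ add up to at most $\sigma$. In particular, $H$ satisfies \eqref{eq:growth}.
\end{lemma}

\subsection{Minimax Lower Bound}

Instead of matching a prescribed number of moments, we obtain the priors by duality, in the spirit of \citet{pw}. Put $T=L^3$. Choose an offset $x^0\in\R^4_+$ and a nonempty compact set $\Theta\subset\K_\epsilon(T)$ with $x^0+\Theta\subset\K_\epsilon$. Let $\nu_*$ be the uniform distribution on $\Theta+\K_\epsilon(1)$, and let $P_*=\int P_x\,\nu_*(dx)$. For continuous $g$ on $\Theta$, define the seminorm
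\begin{equation}\label{eq:seminorm}
\|g\|_\circ=\inf\Big\{\kappa b_0+b_1+\frac{\sqrt d}{nL^3}\|\phi\|_{L_2(P_*)}\Big\}.
\end{equation}
The infimum is over $b_0,b_1\ge0$, $c_0,c_1\in\R$ and finitely supported $\phi:\mathbb N^4\to\R$ such that
\[
|g(x)-c_0-c_1\lambda(x)-\ME_x\phi|\le b_0/L+b_1\lambda(x^0+x)\qquad(x\in\Theta).
\]

\begin{theorem}\label{thm:lower}
Consider a regular sequence with $\lambda(x^0)\le n/d$ and $\lambda(x^0)=O(1/\epsilon)$. Then
\[
R^*(d+1,n,\epsilon)\ge(1-o(1))\Big[\frac{V_\epsilon}n+\|f(x^0+\cdot)\|_\circ^2\Big]-o(\xi^2).
\]
\end{theorem}

The two terms add because the prior has two independent parts: $d$ small categories produce the bias, and one large category produces the variance. To evaluate the seminorm, note that a nearly optimal $\phi$ has size at most $d^{1/2+o(1)}$. After rescaling, its Poisson mean grows at most like $\exp\{(1/2+o(1))L+2(\Im w)^2/L\}$ at $\lambda=w^2$. At height $\Im w=L/2$ this is $e^{(2+o(1))\Im w}$. The maximum principle then forces bandwidth $2$ in the limit, which is the threshold of Theorem~\ref{thm:upper}.

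\section{Role of Positivity}\label{sec:pos}

\subsection{Weak Positivity}

Let $g_*(\alpha)=\alpha\sech(2\sqrt\alpha)$. It is maximized at $\alpha_*=y_*^2/4$, where $y_*\approx2.0653$ is the positive solution of $y\tanh y=2$. Put $c_*=g_*(\alpha_*)/2\approx0.1331$, and define
\[
\rho_*(\xi)=\begin{cases}c_*\xi,&\xi\le1/\alpha_*\approx0.9377,\\[2pt] \tfrac12\sech(2/\sqrt\xi),&\xi>1/\alpha_*.\end{cases}
\]

\begin{theorem}\label{thm:weak}
If $\epsilon\to0$ and $n\epsilon\to\infty$, then for both $\psi_1$ and $\psi$, uniformly over $d\ge2$,
\[
R^*(d,n,\epsilon)\sim\frac1{4n\epsilon}+\rho_*\Big(\frac d{n\epsilon\log d}\Big)^2 .
\]
Moreover, $\rho_\epsilon(\epsilon\xi)/\rho_*(\xi)\to1$ as $\epsilon\to0$, uniformly over $\xi>0$.
\end{theorem}

For example, the smallest sample size giving a root mean squared error $\delta\in(0,1/2)$, as $d\to\infty$ and $\epsilon\to0$, is asymptotic to $d/\{\epsilon\rho_*^{-1}(\delta)\log d\}$. For $\delta\le0.12$, this is $c_*d/(\delta\epsilon\log d)$. The estimator is explicit in this regime. It is built from $\cos(2\sqrt{t-\alpha})/\cosh(2\sqrt\alpha)$, a scaling limit of the Chebyshev polynomials used by \citet{wy19} and \citet{ma}.

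\subsection{Fixed Positivity}

\begin{prop}\label{prop:beta}
For every $\epsilon\in(0,1/2)$,
\[
\max\Big\{\frac{c_*}\epsilon,\ \frac\pi{8(1-\omega\epsilon)}\Big\}\le\frac{\beta(\epsilon)}{1-2\epsilon}\le\frac{(1+\omega)\pi}{16\epsilon}.
\]
As $\epsilon\to0$, $\beta(\epsilon)\sim c_*/\epsilon$. As $\epsilon\to1/2$, $\beta(\epsilon)\sim(1+\omega)\pi(1-2\epsilon)/8$. For $\psi_1$ and $\epsilon\ge0.48$,
\[
\beta(\epsilon)=\frac\pi8(1-2\epsilon).
\]
\end{prop}

The last formula contradicts the lower bound when $\epsilon<8c_*/\pi\approx0.339$. Hence the constant for $\psi_1$ is not real-analytic on $(0,1/2)$, and no single analytic expression can describe it.

\section{Discussion}\label{sec:disc}

We have determined the minimax risk to first order in the model of \citet{zeng}, for every number of categories and also under vanishing overlap. Three questions remain. First, for fixed $\epsilon$, we identify $\rho_\epsilon$ and $\beta(\epsilon)$ through approximation problems, and evaluate them only to the extent stated in Section~\ref{sec:pos}. Second, Theorem~\ref{thm:main} does not cover nearly randomized designs, in which $\epsilon\to1/2$ with $n$. Third, our estimator uses $d$ and $\epsilon$, and we give no rate for the $o(1)$ terms. Adaptive estimators and finite-sample refinements would be useful in practice.

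\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proof of Main Results}

\subsection{Preliminaries}

The function $|\zeta|-\Re\zeta=2(\Im\sqrt\zeta)^2$ is subadditive on $\C$. Hence
\begin{equation}\label{eq:q}
|\Im\sqrt{\lambda(z)}|\le q(z),\qquad|\Im\sqrt{t_a(z)}|\le q(z).
\end{equation}
If $g$ has bandwidth $\tau$ and $g(0)=0$, then $g(\zeta)/\zeta$ also has bandwidth $\tau$. The function $h(t)=\{\sin(\sqrt t/4)/(\sqrt t/4)\}^4$ has bandwidth $1$, and for $t\ge0$,
\begin{equation}\label{eq:h}
0\le h(t)\le1,\qquad1-h(t)\le t,\qquad th(t)\le16,\qquad t^2h(t)\le256 .
\end{equation}
We use the Duffin--Schaeffer inequality \citep[Section 6.2]{boas}. If $g$ is entire of exponential type at most $\tau$, and is real and bounded by $M$ on $\R$, then
\begin{equation}\label{eq:DS}
|g(w)|\le M\cosh(\tau\Im w).
\end{equation}
The following three lemmas are proved in Appendix~\ref{app:aux}. Let $\mathcal R_r=\{w:|\Re w|\le r^2,\ |\Im w|\le r\}$.

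\begin{lemma}\label{lem:strip}
Let $\sigma\ge0$ and $r\ge\max(1,\sigma)$. Let $g$ be even and entire, with $|g(w)|\le M(1+w^2)$ on $[-r^2,r^2]$ and $|g|\le Me^{\sigma r}$ on $\mathcal R_r$. Then
\[
|g(w)|\le e^2M(1+|w|)^2e^{\sigma|\Im w|}\qquad(|w|\le r).
\]
\end{lemma}

\begin{lemma}\label{lem:compact}
Let $\epsilon_n\to\epsilon_0\in(0,1/2)$, $(b_{0n},b_{1n})\to(b_0,b_1)$ and $r_n\to\infty$. Let $G_{0n},G_{1n}$ be series of the form \eqref{eq:series} that converge on $\C\times I_{\epsilon_n}$. Suppose that, uniformly in $u\in I_{\epsilon_n}$,
\[
\Delta_n\le b_{0n}+b_{1n}\lambda\quad(0\le\lambda\le r_n^4),\qquad|w^2G_{an}(w^2,u)|\le e^{(2+o(1))r_n}\quad(w\in\mathcal R_{r_n}).
\]
Then $(b_0,b_1)$ is attainable for $\epsilon_0$. In particular, the set of attainable pairs is closed.
\end{lemma}

\begin{lemma}\label{lem:sym}
Let $H$ be entire on $\C^4$ with real coefficients. Define $G_a$ by
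\[
\frac12\lambda u_aG_a(\lambda,u)=\frac14\sum_{\theta\in\{\pm1\}^2}\theta_aH(x(\lambda,u,\theta)).
\]
Then $G_a$ is an everywhere convergent series of the form \eqref{eq:series}. For all $c_0,c_1\in\R$, $\lambda\ge0$ and $u\in(0,1)$,
\[
\Delta(\lambda,u)\le\max_{\theta\in\{\pm1\}^2}\big|(f-H)(x(\lambda,u,\theta))-c_0-c_1\lambda\big|.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:rho}}

\emph{Limits of $\rho_\epsilon$.} The function $\rho_\epsilon$ is an infimum of nonnegative, nondecreasing affine functions, so it is concave and nondecreasing. By \eqref{eq:h}, the weights $G_a=\omega_a\{1-h(\lambda u_a)\}/u_a$ give $\Delta\le16/\epsilon$. Thus $\beta<\infty$ and $\rho_\epsilon(\kappa)\le\beta\kappa$. As $\kappa\to0$, nearly optimal pairs have $b_1\to0$ and $b_0$ bounded. Closedness then gives $\rho_\epsilon(\kappa)/\kappa\to\beta$.

Next consider the problem for constant weights,
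\begin{equation}\label{eq:const}
\varrho:=\min_{g_0,g_1\in\R}\max_{u\in I_\epsilon}\frac12\sum_a|\omega_a-u_ag_a|=\frac{1-2\epsilon}{2(1-\omega\epsilon)} .
\end{equation}
For $\omega=0$, the minimum is at $(g_0,g_1)=(0,2)$. For $\omega=1$, convexity and symmetry allow us to take $g_0=g_1=g$. The maximum over $u$ is then $\frac12\{|1-\epsilon g|+|1-(1-\epsilon)g|\}$, which is smallest at $g=1/(1-\epsilon)$.

Hence $(0,\varrho)$ is attainable. As $\kappa\to\infty$, nearly optimal pairs have $b_0\to0$, so $(0,\lim\rho_\epsilon)$ is attainable. Divide the corresponding inequality by $\lambda$ and let $\lambda\to0$. Since $G_a(0,u)$ is constant in $u$, this gives $\lim\rho_\epsilon\ge\varrho$, and therefore equality. Concavity now implies $\rho_\epsilon>0$, and so $\beta>0$.

\emph{Proof that $\liminf m^2E_m\ge\beta$.} By homogeneity, $m^2E_m$ is the best approximation error on $\K_\epsilon(m^2)$. Take a subsequence on which it has a finite limit, and apply Lemma~\ref{lem:sym} to the best polynomials. Then $\Delta\le m^2E_m$ for $\lambda\le m^2$. The polynomial $w^2G_a(w^2,u)$ has degree at most $2m$ and is $O(m^2)$ on $[-m,m]$. By \eqref{eq:DS}, it is $O(m^2e^{2m|\Im\zeta|})$ at $w=m\sin\zeta$. On $\mathcal R_r$ with $r=m^{1/3}$, we may take $m|\Im\zeta|\le(1+o(1))r$. Lemma~\ref{lem:compact} shows that $(\lim m^2E_m,0)$ is attainable.

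\emph{Proof that $\limsup m^2E_m\le\beta$.} Take $H$ from Lemma~\ref{lem:reg} with $|f-H|\le\beta+\eta$. Suppose $g$ has bandwidth $\tau$. Shifting the contour shows that the coefficient of $\cos2j\zeta$ in the Fourier series of $g(m^2\sin^2\zeta)$ is $O(e^{\tau m\sinh y-2jy})$, for each $y>0$. Fix $\delta>0$ and take $y$ so small that $\tau\sinh y<(\tau+\delta)y$. The terms with $j>(\tau+\delta)m/2$ then have sum $O(e^{-cm})$ for some $c>0$. Since $\cos2j\zeta$ is a polynomial of degree $j$ in $\sin^2\zeta$, the function $g$ is within $O(e^{-cm})$ on $[0,m^2]$ of a polynomial of degree at most $(\tau+\delta)m/2$.

Apply this to each factor of $H$, with $\sigma+2\delta<2$. We obtain a polynomial of degree at most $(\sigma+2\delta)m/2+O(1)\le m$ that is within $o(1)$ of $H$ on $\K_\epsilon(m^2)$. Finally let $\eta\to0$.\qed

\subsection{Proof of Theorem \ref{thm:upper}}

We need the following moment bounds, proved in Appendix~\ref{app:aux}.

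\begin{lemma}\label{lem:moments}
Let $x\in\K_\epsilon$, $N\sim P_x$ and $L\ge1$.
\begin{enumerate}
\item[(i)] Under \eqref{eq:growth}, $\ME\phi_H(N)=H(Lx)/L$ and $\ME\phi_H(N)^2\le C'\epsilon^{-2}L^{2C}(1+\epsilon\lambda)^{2C}d^{\sigma/2}$, where $C'$ depends only on $C$ and $\sigma$.
\item[(ii)] $|\ME f(N)-f(x)|\le\frac\lambda2e^{-\epsilon\lambda}$ and $\|f(N)-f(x)\|_2\le\sqrt{V_\epsilon\lambda}+3/\epsilon$.
\end{enumerate}
\end{lemma}

The event $M>n$ has probability at most $e^{-cn^{1/3}}$, and the loss on it is at most $1$. We may therefore analyze \eqref{eq:est} without truncating $M$. All counts are then independent. We have $N_k\sim P_{x_k}$ and $N'_k\sim\Poi(\gamma\lambda_k)$, where $x_k\in\K_\epsilon$, $\lambda_k=n'p_k$ and $\Psi=\sum_kf(x_k)/n'$. Let $\hat f_k$ be the $k$th summand of \eqref{eq:est}.

By homogeneity, $|f(x)-H(Lx)/L|\le b_0/L+b_1\lambda$. Also $\MP(N'_k>0)\le\gamma\lambda_k$. Hence
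\[
|\ME\hat f_k-f(x_k)|\le\frac{b_0}L+b_1\lambda_k+\frac{\gamma\lambda_k^2}2e^{-\epsilon\lambda_k}\le\frac{b_0}L+b_1\lambda_k+\frac1{\epsilon L^2}.
\]
Summing over $k$, the absolute bias is at most $(1+o(1))(\kappa b_0+b_1)+O(\xi/L)$.

For the variance, $|f(x)|\le\lambda$ and Lemma~\ref{lem:moments} give
\begin{align*}
\operatorname{Var}\hat f_k\le\ME\{\hat f_k-f(x_k)\}^2&\le2e^{-\epsilon\lambda_k/L^2}\{\ME\phi_H(N_k)^2+\lambda_k^2\}+(\sqrt{V_\epsilon\lambda_k}+3/\epsilon)^2\\
&\le\epsilon^{-2}d^{\sigma/2+o(1)}+(\sqrt{V_\epsilon\lambda_k}+3/\epsilon)^2,
\end{align*}
uniformly in $\lambda_k$. By independence and Minkowski's inequality,
\[
\operatorname{Var}\hat\Psi_H\le\frac{d^{1+\sigma/2+o(1)}}{(n\epsilon)^2}+\Big(\sqrt{\frac{V_\epsilon}{n'}}+\frac{3\sqrt d}{n'\epsilon}\Big)^2=(1+o(1))\frac{V_\epsilon}n+o(\xi^2),
\]
because $\sigma<2$. Adding the squared bias proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

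Write $f_0=f(x^0+\cdot)$ and $\ell=\lambda(x^0+\cdot)$.

\emph{Step 1: duality.} By the Hahn--Banach theorem, there is a linear functional $\Lambda$ on $C(\Theta)$ with $\Lambda f_0=\|f_0\|_\circ$ and $|\Lambda g|\le\|g\|_\circ\le(d/n)\|g\|_\infty$. Represent it as $\Lambda g=\frac d{2n}\int g\,d\nu$, where $\nu=\nu_+-\nu_-$ is a signed measure in Jordan form. Test $\Lambda$ on affine functions of $\lambda$, on functions bounded by $1$, and on functions bounded by $\ell$. This gives
\[
\nu_+(\Theta)=\nu_-(\Theta)\le1,\qquad\int\ell\,d\nu_+=\int\ell\,d\nu_-\le\frac nd .
\]
Let $P_\nu=\int P_x\,\nu(dx)$. Testing on $g(x)=\ME_x\phi$ gives $|\sum_j\phi(j)P_\nu(j)|\le2\|\phi\|_{L_2(P_*)}/(\sqrt dL^3)$. Therefore
\[
\sum_j\frac{P_\nu(j)^2}{P_*(j)}\le\frac4{dL^6}.
\]

\emph{Step 2: the small categories.} Let $\Pi_\pm$ be the image of $(1-L^{-5})\nu_\pm+L^{-5}\nu_*$ under $x\mapsto x^0+x$, completed to a probability measure by an atom at $0$. These priors live on $\K_\epsilon(CT/\epsilon)$ for a constant $C$. They give $\lambda$ the same mean $\bar\lambda$, and
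\[
d\bar\lambda\le n+dL^{-5}(n/d+T+1)=(1+o(1))n .
\]
Their Poisson mixtures $Q_\pm$ satisfy $Q_+-Q_-=(1-L^{-5})P_\nu*P_{x^0}$ and $Q_-\ge L^{-5}P_**P_{x^0}$, where $*$ between laws is convolution. By Cauchy--Schwarz,
\[
\chi^2(Q_+\|Q_-)\le L^5\sum_j\frac{P_\nu(j)^2}{P_*(j)}\le\frac4{dL}.
\]
Hence the total variation distance between $Q_+^{\otimes d}$ and $Q_-^{\otimes d}$ tends to $0$.

Fix a small $\eta>0$ and set $\tilde n=(1+2\eta)n$. Draw a fair sign, and then draw $x_1,\dots,x_d$ independently from the corresponding prior. Given the sign, both $\sum_{k\le d}f(x_k)$ and $\sum_{k\le d}\lambda(x_k)$ have variance at most $d(CT/\epsilon)^2=o(n^2\xi^2)$. The two conditional means of $\sum_{k\le d}f(x_k)/\tilde n$ differ by $2(1-L^{-5})(n/\tilde n)\|f_0\|_\circ$. Given counts $N_k\sim P_{x_k}$, the Bayes risk for the sign is at least one minus the total variation distance. So the Bayes risk for $\sum_{k\le d}f(x_k)/\tilde n$ is at least
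\begin{equation}\label{eq:light}
(1-O(\eta))\|f_0\|_\circ^2-o(\xi^2).
\end{equation}

\emph{Step 3: the large category.} Independently, draw $\theta_0$ and $\theta_1$ from a smooth density supported in $[-\eta,\eta]$ with Fisher information $I_\eta<\infty$. Consider a category with these parameters, propensity score $\epsilon$ and expected size $s$. Given the number $S_a$ of its observations in arm $a$, the van Trees inequality \citep{gill} bounds the Bayes risk for $\theta_a$ below by $\{S_a/(1-\eta^2)+I_\eta\}^{-1}$. The two arms are conditionally independent. By Jensen's inequality, if $s\epsilon\to\infty$, the Bayes risk for $(\theta_1+\omega\theta_0)/2$ is at least
\begin{equation}\label{eq:vT}
(1-\eta^2-o(1))V_\epsilon/s .
\end{equation}
This holds whether the size of the category is fixed or Poisson.

Take $x_{d+1}=x(s,\epsilon,\theta)$ with $s=\tilde n-d\bar\lambda$. For large $n$ we have $s\ge\eta n$, and also $s\ge\tilde n-CdT/\epsilon$. The Bayes risk for $f(x_{d+1})/\tilde n$ is therefore at least
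\begin{equation}\label{eq:heavy}
(1-O(\eta))\frac{V_\epsilon s}{\tilde n^2}\ge(1-O(\eta))\frac{V_\epsilon}n-O\Big(\frac{dT}{n^2\epsilon^2}\Big)=(1-O(\eta))\frac{V_\epsilon}n-o(\xi^2).
\end{equation}
The two parts are independent, so their posterior variances add. The Bayes risk for $\tilde\Psi=\sum_{k\le d+1}f(x_k)/\tilde n$ is thus at least the sum of \eqref{eq:light} and \eqref{eq:heavy}.

\emph{Step 4: fixed sample size.} Let $S=\sum_{k\le d+1}\lambda(x_k)$. The vectors $x_k/S$ define a law $\MP\in\mathcal D(\epsilon)$ with $d+1$ categories. The counts are those of a $\Poi(S)$ number of draws from $\MP$. Since $\ME S=\tilde n$ and $\operatorname{Var}S=o(n^2\xi^2)$,
\[
\|\Psi(\MP)-\tilde\Psi\|_2\le\|S/\tilde n-1\|_2=o(\xi).
\]
By Chebyshev's inequality for $S$ and a Poisson tail bound, there are fewer than $n$ draws with probability at most $o(\xi^2)+e^{-c(\eta)n}$. Apply a nearly minimax estimator to the first $n$ draws, and return $0$ if there are fewer. Its Bayes risk for $\Psi(\MP)$ is at most $R^*(d+1,n,\epsilon)+o(\xi^2+1/n)$. Compare this with Step 3 using the triangle inequality in $L_2$, and let $\eta\to0$.\qed

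\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:weak}}

We first prove the following claim. If $n\epsilon\to\infty$ and $\epsilon\to\epsilon_0\in[0,1/2)$, then
\begin{equation}\label{eq:claim}
R^*(d,n,\epsilon)\sim\frac{V_\epsilon}n+B^2,\qquad B=\begin{cases}\rho_{\epsilon_0}(\kappa),&\epsilon_0>0,\\ \rho_*(\xi),&\epsilon_0=0.\end{cases}
\end{equation}
It is enough to prove this along a subsequence of every sequence. We may thus assume that $\xi$ converges in $[0,\infty]$.

With $y=2\sqrt\alpha$, we have $g_*'(\alpha)=(1-\frac y2\tanh y)\sech y$. This is nonnegative and decreasing on $[0,\alpha_*]$, and negative afterwards. So $\bar g(\alpha)=g_*(\min(\alpha,\alpha_*))$ is a concave nondecreasing majorant of $g_*$, and $\rho_*(\xi)=\frac\xi2\bar g(1/\xi)$ is concave and nondecreasing. In both cases of \eqref{eq:claim}, therefore, $B\asymp\min(\xi,1)$. Also, multiplying $\kappa$ by $1+o(1)$ multiplies $B$ by $1+o(1)$. In particular, the difference between $d$ and $d+1$ in Theorem~\ref{thm:lower} is immaterial.

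Steps 1--3 concern regular sequences.

\emph{Step 1: upper bound.} Let $\epsilon_0>0$. If $\kappa\to\kappa_0>0$, choose a nearly optimal pair for $\rho_{\epsilon_0}(\kappa_0)$. If $\kappa\to0$, choose $(\beta(\epsilon_0),0)$. Lemma~\ref{lem:reg} and Theorem~\ref{thm:upper} give the upper bound in \eqref{eq:claim}. For $\epsilon_0=0$, we use the following lemma, proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:weak}
For each $\eta>0$, there are $C$ and $\sigma<2$ with the following property. For all small $\epsilon$, some $H$ satisfies \eqref{eq:growth} and
\[
|f-H|\le\frac{l_0+\eta}{2\epsilon}+\frac{l_1\lambda}2\quad\text{on }\K_\epsilon,
\]
whenever $l_0\in[0,1]$, $l_1\ge0$ and $g_*(\alpha)\le l_0+l_1\alpha$ for all $\alpha\ge0$.
\end{lemma}

Take the tangent to $\bar g$ at $1/\xi$. Theorem~\ref{thm:upper} then applies with $\kappa b_0+b_1=\rho_*(\xi)+\eta\xi/2$. Let $\eta\to0$.

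\emph{Step 2: lower bound when $\epsilon_0>0$.} We begin with two facts that are also used in Step 3. For $x\in\Theta$ and $y\in\K_\epsilon(1)$, we have $P_{x+y}\ge e^{-1}P_x$ pointwise. Since $\Theta+\K_\epsilon(1)\subset(T+1)\K_\epsilon(1)$, it follows that
\begin{equation}\label{eq:dom}
P_x\le e(T+1)^4P_*,\qquad\ME_x|\phi|\le e^{1/2}(T+1)^2\|\phi\|_{L_2(P_*)}\qquad(x\in\Theta).
\end{equation}
Next, $\ME_z\phi:=e^{-\lambda(z)}\sum_j\phi(j)z^j/j!$ is entire in $z$. If $x\in\R^4_+$, $\lambda(x)=1$ and $\zeta\in\C$, then
\begin{equation}\label{eq:cplx}
|\ME_{\zeta x}\phi|\le e^{|\zeta|-\Re\zeta}\,\ME_{|\zeta|x}|\phi| .
\end{equation}

Now take $x^0=0$ and $\Theta=\K_\epsilon(T)$. By Theorem~\ref{thm:lower}, it suffices to show $\|f\|_\circ\ge(1-o(1))B$. Suppose instead that, along a subsequence, some $(b_0,b_1,c_0,c_1,\phi)$ gives a value at most $(1-\eta)B$ in \eqref{eq:seminorm}. Write $\beta=\beta(\epsilon_0)$. Since $B\le\beta\kappa$,
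\[
b_0\le(1-\eta)\beta,\qquad b_1\le\beta\kappa,\qquad\|\phi\|_{L_2(P_*)}\le\beta\sqrt dL^2 .
\]
The function $H(z)=L\,\ME_{z/L}\phi$ satisfies $|f-H-Lc_0-c_1\lambda|\le b_0+b_1\lambda$ on $\K_\epsilon(L^4)$. Put $r=L/2$. For $w\in\mathcal R_r$, we have $|w|^2/L\le T$. So \eqref{eq:dom} and \eqref{eq:cplx} give
\[
|H(x(w^2,u,\theta))|\le d^{1/2+o(1)}e^{2(\Im w)^2/L}\le e^{(2+o(1))r},
\]
uniformly in $u\in I_\epsilon$ and $\theta\in\{\pm1\}^2$. By Lemmas~\ref{lem:sym} and~\ref{lem:compact}, every limit point of $(b_0,b_1)$ is attainable for $\epsilon_0$. If $\kappa\to\kappa_0>0$, such a point satisfies $\kappa_0b_0+b_1\le(1-\eta)\rho_{\epsilon_0}(\kappa_0)$. If $\kappa\to0$, it satisfies $b_1=0$ and $b_0\le(1-\eta)\beta$. Both are impossible.

\emph{Step 3: lower bound when $\epsilon_0=0$.} Put
\[
\alpha=\min(\alpha_*,1/\xi),\qquad s_0=\frac\alpha{\epsilon L},\qquad\zeta_0=\frac{\epsilon s_0}{1-2\epsilon}.
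\]
Then $\alpha\to\alpha_0>0$, $\zeta_0\to0$ and $ds_0/n=\xi\alpha\le1$. Moreover $B=\frac12\xi\alpha\sech(2\sqrt\alpha)$. Take
\[
x^0=(0,0,s_0/2,s_0/2),\qquad e_\pm=x(1,1-\epsilon,\theta)\text{ with }\theta_1=\pm1,\ \theta_0=0,
\]
and $\Theta=\{\zeta e_\pm:\zeta_0\le\zeta\le T\}$. The propensity score of $x^0+\zeta e_\pm$ is $(1-\epsilon)\zeta/(s_0+\zeta)$, which lies in $I_\epsilon$ for $\zeta\ge\zeta_0$. Also $f(x^0+\zeta e_\pm)=\pm(s_0+\zeta)/2$.

Suppose that, along a subsequence, some choice in \eqref{eq:seminorm} for $f(x^0+\cdot)$ has value at most $(1-\eta)B$. Then $b_1\le1$ and $\|\phi\|_{L_2(P_*)}\le s_0\sqrt dL^3$. Since $\kappa b_0+b_1\ge\xi\alpha\{b_0/(Ls_0)+b_1\}$, we also have
\[
2\Big(\frac{b_0}{Ls_0}+b_1\Big)\le(1-\eta)\sech(2\sqrt\alpha).
\]
Define the even entire function
\[
g(w)=\frac{s_0+\zeta-\ME_{\zeta e_+}\phi+\ME_{\zeta e_-}\phi}{s_0},\qquad\zeta=\zeta_0+\frac{w^2}L .
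\]
It is real on $\R$, and $g(i\sqrt{L\zeta_0})=1$. Let $r=L/2$. For $w\in[-r^2,r^2]$, subtracting the constraints at $\zeta e_+$ and $\zeta e_-$ gives
\[
|g(w)|\le2\Big(\frac{b_0}{Ls_0}+b_1\Big)+\frac{2b_1\zeta}{s_0}\le(1-\eta)\sech(2\sqrt\alpha)+O(\epsilon)(1+w^2).
\]
For $w\in\mathcal R_r$, we have $|\zeta|\le T$ and $|\zeta|-\Re\zeta\le2(\Im w)^2/L$. If $|\zeta|<\zeta_0$, then $P_{|\zeta|e_\pm}\le e^{\zeta_0}P_{\zeta_0e_\pm}$. Thus \eqref{eq:dom} and \eqref{eq:cplx} give $|g|\le e^{(2+o(1))r}$ on all of $\mathcal R_r$.

By Lemma~\ref{lem:strip} and Montel's theorem, a subsequence of the functions $g$ converges locally uniformly. The limit is entire of exponential type at most $2$. It is real and bounded by $(1-\eta)\sech(2\sqrt{\alpha_0})$ on $\R$, and it equals $1$ at $i\sqrt{\alpha_0}$. This contradicts \eqref{eq:DS}. Theorem~\ref{thm:lower} now gives the lower bound in \eqref{eq:claim}.

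\emph{Step 4: the remaining sequences.} If $d$ is bounded, then $B^2=o(V_\epsilon/n)$. The upper bound follows by increasing $d$ to $\lceil(n\epsilon)^{1/4}\rceil$. The lower bound follows from \eqref{eq:vT} with a single category of size $n$.

If $\xi\to\infty$, then $B\to(1-2\epsilon_0)/\{2(1-\omega\epsilon_0)\}$ and $V_\epsilon/n\to0$. For the lower bound, decrease $d$ so that $\xi$ tends to an arbitrarily large finite limit. For the upper bound, take the optimal constants $g_a\le2$ in \eqref{eq:const} and use the sample mean of
\[
\tfrac12\{g_1A(2Y-1)+g_0(1-A)(1-2Y)\}.
\]
Its variance is at most $1/n$, and its absolute bias is at most $\varrho$. This proves \eqref{eq:claim}, and with it the first assertion of Theorem~\ref{thm:weak}.

\emph{Step 5: uniformity in $\epsilon$.} Take any sequence of pairs $(\kappa,\epsilon)$ with $\kappa>0$ and $\epsilon\to\epsilon_0\in[0,1/2)$, and define $B$ as in \eqref{eq:claim}, with $\xi=\kappa/\epsilon$. For each fixed pair, \eqref{eq:claim} shows that $R^*(d',n',\epsilon)\to\rho_\epsilon(\kappa)^2$ when $n'\to\infty$ and $d'/(n'\log d')\to\kappa$. We can therefore choose one $(d',n')$ for each pair so that, along the sequence,
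\[
n'\epsilon\to\infty,\qquad\frac{d'}{n'\log d'}\sim\kappa,\qquad\frac{V_\epsilon}{n'}=o(B^2),\qquad R^*(d',n',\epsilon)\sim\rho_\epsilon(\kappa)^2 .
\]
Applying \eqref{eq:claim} to this new sequence gives $\rho_\epsilon(\kappa)\sim B$. This proves the second assertion of Theorem~\ref{thm:weak}. It also lets us replace $B$ by $\rho_\epsilon(\kappa)$ in \eqref{eq:claim}. Every sequence with $\epsilon\le\bar\epsilon$ has a subsequence on which $\epsilon$ converges, so Theorem~\ref{thm:main} follows.\qed

\subsection{Proof of Proposition \ref{prop:beta}}

Let $c(\lambda)=-\cos\sqrt{4\lambda+\pi^2/4}$. It has bandwidth $2$, is bounded by $1$ on $[0,\infty)$, and satisfies $c(0)=0$ and $c'(0)=4/\pi$.

\emph{Upper bound.} Define $G_a$ by
\[
\omega_a-u_aG_a=\omega_a\Big(1-\frac{u_a}{2\epsilon(1-\epsilon)}\Big)\frac{\pi c(s)}{4s},\qquad s=\frac{\lambda u_a}{1-\epsilon}.
\]
The right side equals $\omega_a$ at $u_a=0$, and $u_a\le1-\epsilon$ on $I_\epsilon$. Hence $G_a$ is a weight. Moreover,
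\[
\frac\lambda2|\omega_a-u_aG_a|\le\omega_a\frac{\pi(1-\epsilon)}8\Big|\frac1{u_a}-\frac1{2\epsilon(1-\epsilon)}\Big|\le\omega_a\frac{\pi(1-2\epsilon)}{16\epsilon}.
\]

\emph{First lower bound.} Let $Q$ be the best polynomial of degree $m$ on $\K_\epsilon(m^2)$. Use $x^0$ and $e_\pm$ from Step 3 above, now with $s_0=\alpha_*(1-2\epsilon)/\epsilon$. The polynomial
\[
s_0+\zeta-Q(x^0+\zeta e_+)+Q(x^0+\zeta e_-)
\]
equals $s_0$ at $\zeta=0$ and is bounded by $2m^2E_m$ on $[\alpha_*,m^2-s_0]$. By the extremal property of the Chebyshev polynomial $T_m$,
\[
s_0\le2m^2E_m\,T_m\Big(1+\frac{2\alpha_*}{m^2-s_0-\alpha_*}\Big)\to2\beta\cosh(2\sqrt{\alpha_*}).
\]
Thus $\beta\ge c_*(1-2\epsilon)/\epsilon$.

\emph{Second lower bound.} We use a limiting form of an inequality of \citet{schur}. If $g$ has bandwidth $2$ and $g(0)=0$, then
\begin{equation}\label{eq:schur}
|g'(0)|\le\frac4\pi\sup_{\lambda\ge0}|g(\lambda)| .
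\end{equation}
To prove it, consider $w^2g(w^2-\pi^2/16)/\{(w^2-\pi^2/16)^2\sin2w\}$. This function is $O(|w|^{-2})$ on the centered squares of half-side $(2j+1)\pi/4$, so its residues sum to zero. With $w_j=j\pi/2$ and $\lambda_j=w_j^2-\pi^2/16$, this gives
\[
g'(0)=\frac4\pi\sum_{j\ge1}(-1)^{j+1}\frac{w_j^2}{\lambda_j^2}\,g(\lambda_j).
\]
Taking $g=c$ shows that $\sum_jw_j^2/\lambda_j^2=1$, and \eqref{eq:schur} follows.

Now let $(b_0,0)$ be attainable. For each $u$, apply \eqref{eq:schur} to $\frac\lambda2\{(1-u_1G_1)\pm(\omega-u_0G_0)\}$. We get $\frac12\sum_a|\omega_a-u_aG_a(0,u)|\le4b_0/\pi$. By \eqref{eq:const}, $\beta\ge\pi\varrho/4$, which is the second lower bound. It matches the upper bound as $\epsilon\to1/2$. The limit as $\epsilon\to0$ follows from the second assertion of Theorem~\ref{thm:weak} by letting $\xi\to0$.

\emph{The exact value for $\omega=0$ and $\epsilon\ge0.48$.} Let $J_j$ denote the Bessel functions. We use the expansion $\cos(y\sin\vartheta)=J_0(y)+2\sum_{j\ge1}J_{2j}(y)\cos2j\vartheta$. We also use, for $j\ge1$, the bounds $|J_j(y)|\le e^{|\Im y|}$ on $\C$ and $|J_j|\le2^{-1/2}$ on $\R$ \citep[Sections 10.12 and 10.14]{nist}.

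Differentiate the identity
\[
\int_0^tJ_0(b\sqrt{t^2-s^2})\cos(ys)\,ds=\frac{\sin(t\sqrt{y^2+b^2})}{\sqrt{y^2+b^2}}
\]
\citep[6.677]{gr} at $t=1$, with $b=\pi/2$ and $y=2\sqrt\lambda$. This gives
\[
c(\lambda)=-\cos y+\frac\pi2\int_0^{\pi/2}J_1\big(\tfrac\pi2\cos\vartheta\big)\cos(y\sin\vartheta)\,d\vartheta .
\]
The kernel is nonnegative, and setting $y=0$ shows that it has total mass $1$. So the coefficients of $c$ in the functions $J_{2j}(y)$ are at most $4$ in absolute value. Differentiating the expansion twice at $\vartheta=0$ gives $y^2=8\sum_jj^2J_{2j}(y)$. Since $4\lambda/\pi-c(\lambda)=O(\lambda^2)$ at the origin, we conclude that
\[
\frac{4\lambda}\pi-c(\lambda)=\sum_{j\ge2}a_jJ_{2j}(2\sqrt\lambda),\qquad|a_j|\le\frac{8j^2}\pi+4 .
\]
Put $K=1/(1-2\epsilon)\ge25$ and $s=K(1-2u)$, so that $|s|\le1$ on $I_\epsilon$. Define
\[
\Gamma=-\frac K{K^2-1}\sum_{j\ge2}a_jJ_{2j}(2\sqrt\lambda)\Big(\frac sK\Big)^{j-2},\qquad F=\frac\pi{4K}\big\{s\,c(\lambda)+(1-s^2)\Gamma\big\}.
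\]
The coefficient of $\lambda^j$ in $F$ has degree at most $j$ in $u$. Also $F=0$ at $\lambda=0$, and $F=\lambda$ at $u=0$. Hence $G_1=(\lambda-F)/(\lambda u)$ is a weight. For $\lambda\ge0$ and $|s|\le1$,
\[
|\Gamma|\le\frac1{\sqrt2}\cdot\frac{25}{624}\sum_{j\ge2}\Big(\frac{8j^2}\pi+4\Big)25^{2-j}<\frac1{\sqrt2}\cdot\frac{25}{624}\cdot16<\frac12 .
\]
Since $|s|+(1-s^2)/2\le1$, the weights $G_1$ and $G_0=0$ give $\Delta=|F|/2\le\pi/(8K)$. This equals the second lower bound.\qed

\section{Proof of Auxiliary Results}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:reg}}

Let $G_0,G_1$ be weights attaining $(b_0,b_1)$. They are bounded on $[0,\infty)\times I_{\epsilon_0}$. We first make their degree in $u$ finite. For an integer $D$, apply the Bernstein operator
\[
G_a^D(\lambda,u)=\ME\,G_a(\lambda,U),\qquad U=\epsilon_0+\frac{1-2\epsilon_0}D\operatorname{Bin}\Big(D,\frac{u-\epsilon_0}{1-2\epsilon_0}\Big).
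\]
Then $G_a^D=\sum_{i=0}^Du^ig_{ai}(\lambda)$. Each $g_{ai}$ is a linear combination of $D+1$ of the functions $G_a(\cdot,u')$, so it has bandwidth $2$. The Bernstein operator does not raise the degree of a polynomial. By \eqref{eq:series}, $g_{ai}$ therefore vanishes to order $i$ at $0$. Hence
\[
G_a^D=\sum_{i=0}^Dt_1^i\,\frac{g_{ai}(\lambda)}{\lambda^i}
\]
is a polynomial in $t_1$ whose coefficients have bandwidth $2$ in $\lambda$.

Since $\ME|U-u|\le D^{-1/2}$, the error of these series satisfies
\[
\Delta^D\le b_0+b_1\lambda+C\lambda D^{-1/2}\qquad(u\in I_{\epsilon_0}),
\]
with $C$ independent of $D$. The $g_{ai}$ are bounded on $[0,\infty)$. So the same inequality holds with $2C$ on a neighborhood of $I_{\epsilon_0}$ that depends on $D$.

Next we remove the extra term for large $\lambda$. For $\delta\in(0,1)$, let $\chi=h(\delta^2\lambda)$ and
\[
\tilde H=\frac12\sum_av_a\Big\{\chi G_a^D+\omega_a(1-\chi)\lambda\frac{1-h(t_a)}{t_a}\Big\}.
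\]
This has the required product form, with total bandwidth at most $2+\delta$. By \eqref{eq:h} and $t_a\ge\epsilon\lambda$, for $\epsilon$ near $\epsilon_0$ we have on $\K_\epsilon$
\[
|f-\tilde H|\le\chi\Delta^D+\frac\lambda2(1-\chi)\sum_ah(t_a)\le b_0+b_1\lambda+\frac{32C}{\delta^2\sqrt D}+\frac{256\delta^2}{\epsilon^2}.
\]
Finally set
\begin{equation}\label{eq:dilate}
H(z)=(1+\delta)^2\tilde H\big(z/(1+\delta)^2\big).
\end{equation}
This divides all bandwidths by $1+\delta$, so $\sigma=(2+\delta)/(1+\delta)<2$. By homogeneity of $f$, it multiplies the constant part of the error bound by $(1+\delta)^2$ and leaves $b_1$ unchanged. Choose $\delta$ small and then $D$ large. The growth bound \eqref{eq:growth} follows from \eqref{eq:q}.\qed

\subsection{Proof of Lemma \ref{lem:strip}}

Consider $g(w)(w+i)^{-2}\exp(i\sigma w-w^2/r^2)$ on the upper half of $\mathcal R_r$. Its modulus is at most $M$ on the bottom side and at most $eM$ on the top side. On the vertical sides it is at most $Me^{\sigma r+1-r^2}\le eM$. The maximum principle gives the claim for $\Im w\ge0$, and evenness gives the rest.\qed

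\subsection{Proof of Lemma \ref{lem:compact}}

We have $\lambda u_a|G_{an}|\le\lambda+2\Delta_n$. Hence $|w^2G_{an}(w^2,u)|\le M(1+w^2)$ on $[-r_n^2,r_n^2]$, with $M\ge1$ independent of $n$ and $u$. Apply Lemma~\ref{lem:strip} and divide by $w^2$, using the maximum principle in the unit disc. This gives
\[
|G_{an}(w^2,u)|\le Ce^{(2+o(1))|\Im w|}\qquad(|w|\le r_n,\ u\in I_{\epsilon_n}).
\]
By Cauchy's inequality, for large $n$ the $j$th coefficient polynomial is bounded on $I_{\epsilon_n}$ by $Ce^{3R}R^{-2j}$, for all $1\le R\le r_n$. Its degree is at most $j$. A diagonal argument therefore gives a subsequence along which every coefficient polynomial converges.

The limiting polynomials obey the same bounds on $I_{\epsilon_0}$ for all $R\ge1$. So the limiting series converge locally uniformly on $\C\times I_{\epsilon_0}$, and they are the pointwise limits of $G_{an}$ for interior $u$. The growth and error bounds pass to the limit for interior $u$, and extend to the endpoints by continuity.

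For closedness, note that any sequence of weights satisfies the bound on $\mathcal R_{r_n}$ if $r_n$ grows fast enough.\qed

\subsection{Proof of Lemma \ref{lem:sym}}

The homogeneous part of $H$ of degree $j$ contributes to the right side a homogeneous polynomial of degree $j$ in $(t_0,t_1)$. This polynomial vanishes at $t_a=0$, because $x$ then does not depend on $\theta_a$. Dividing by $t_a=\lambda u_a$ leaves $\lambda^{j-1}$ times a polynomial in $u$ of degree at most $j-1$. The quotient is entire in $(t_0,t_1)$, so the series converges everywhere.

Let $\mathcal E=f-H-c_0-c_1\lambda$, and let $\theta$ be uniform on $\{\pm1\}^2$. Then $\ME[\theta_a\mathcal E]=\frac\lambda2(\omega_a-u_aG_a)$. Since $\ME|\theta_1\pm\theta_0|=1$,
\[
\Delta=\max_\pm\big|\ME[(\theta_1\pm\theta_0)\mathcal E]\big|\le\max_\theta|\mathcal E| .\qed
\]

\subsection{Proof of Lemma \ref{lem:moments}}

(i) Let $Z$ have density $\pi^{-4}e^{-\|Z\|^2}$ on $\C^4$, where $\|\cdot\|$ is the Euclidean norm. Put $W_i=x_i+\sqrt{x_i}Z_i$. For $s,s'\in\R^4$,
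\[
\ME\prod_i(1+s_i)^{N_i}(1+s_i')^{N_i}=\exp\sum_ix_i(s_i+s_i'+s_is_i')=\ME e^{s\cdot W+s'\cdot\overline W}.
\]
Comparing coefficients gives $\ME(N)_j(N)_{j'}=\ME W^j\overline W^{j'}$. Thus, when $H$ is a polynomial,
\[
\ME\phi_H(N)=H(Lx)/L,\qquad\ME\phi_H(N)^2=\ME|H(LW)/L|^2 .
\]
Under \eqref{eq:growth}, Cauchy's inequality gives $\sum_j|h_jz^j|=O(e^{8|z|})$. So the Taylor polynomials of $H$, evaluated at $LW$, converge in $L_2$. The corresponding estimators are then Cauchy in $L_2(P_x)$ and converge pointwise to $\phi_H$. Both identities therefore extend to $H$.

For $x_i>0$, the inequality $|W_i|\le\frac12(|W_i|^2/x_i+x_i)$ gives $|W_i|-\Re W_i\le|Z_i|^2/2$. For $x_i=0$ this is trivial. Hence
\[
2\sigma q(LW)\le\sigma\sqrt L\|Z\|\le\frac\sigma2(L+\|Z\|^2).
\]
Also $|W|\le2\lambda+\|Z\|^2$, so $1+\epsilon L|W|\le L(1+2\epsilon\lambda)(1+\|Z\|^2)$. Since $\sigma<2$, the expectation $\ME[(1+\|Z\|^2)^{2C}e^{\sigma\|Z\|^2/2}]$ is finite. Substituting into \eqref{eq:growth} proves (i).

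(ii) We may assume $\lambda>0$. Let $S_a\sim\Poi(t_a)$ be the arm counts, $S=S_0+S_1$, and $\hat\theta_a=\theta_a(N)$. Then $f(N)-f(x)=D_1-D_2$, where
\begin{align*}
D_1&=\frac S2\sum_a\omega_a(\hat\theta_a-\theta_a)I(S_a>0)+\frac{S-\lambda}2\sum_a\omega_a\theta_a,\\
D_2&=\frac12\sum_a\omega_a\theta_aS_{1-a}I(S_a=0).
\end{align*}
We have $\ME D_1=0$ and $|\ME D_2|\le\frac\lambda2e^{-\epsilon\lambda}$. Write $t=t_a$ and $s=t_{1-a}\le t/\epsilon$. Then
\[
\ME[S_{1-a}^2I(S_a=0)]=(s^2+s)e^{-t}\le\epsilon^{-2}(t^2+t)e^{-t}\le\epsilon^{-2},
\]
so $\|D_2\|_2\le1/\epsilon$.

For $j\ge1$, the number $1/j$ is at most both $2/(j+1)$ and $1/(j+1)+3/\{(j+1)(j+2)\}$. Thus $\ME[I(S_a>0)/S_a]\le\min(2/t,\,1/t+3/t^2)$, and
\[
\ME\Big[\frac{S^2I(S_a>0)}{S_a}\Big]\le t+2s+s^2\Big(\frac1t+\frac3{t^2}\Big)+\frac{2s}t\le\frac\lambda{u_a}+\frac4{\epsilon^2}.
\]
Condition on $(S_0,S_1)$ and use $(\sum_a\omega_a\theta_a)^2\le\sum_a\omega_a\theta_a^2/u_a$. This gives
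\[
\ME D_1^2\le\frac\lambda4\Big\{\sum_a\frac{\omega_a(1-\theta_a^2)}{u_a}+\Big(\sum_a\omega_a\theta_a\Big)^2\Big\}+\frac2{\epsilon^2}\le V_\epsilon\lambda+\frac2{\epsilon^2}.
\]
The triangle inequality completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:weak}}

For $y\in\R$, let
\[
\Phi(y,t)=\frac{\cos(2\sqrt{t-y^2})}{\cosh2y}.
\]
This is entire in $t$ and even in $y$, and $\Phi(y,0)=1$. For $t\ge0$, we have $|\Phi|\le1$ and $|\partial_y\Phi|\le4$. The second bound holds because the $y$-derivative of the numerator is at most $2\sinh2|y|$ in absolute value. By \eqref{eq:DS}, $|\Phi(y,w^2)|\le e^{2|\Im w|}$. For $t\ge y^2$, we have $|\Phi|\le\sech2y$.

We smooth $\Phi$ in $y$ to make it entire in that variable. Let $k(s)$ be the probability density proportional to $h(s^2)$. It satisfies $|k(s)|\le C(1+|s|)^{-4}e^{|\Im s|}$ on $\C$. For $D\ge1$, define
\[
\Phi_D(y^2,t)=\int_\R Dk(D(y-s))\Phi(s,t)\,ds .
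\]
The integral is entire in $(y,t)$ and even in $y$, so $\Phi_D(\alpha,t)$ is entire. It satisfies $\Phi_D(\alpha,0)=1$ and
\begin{align*}
|\Phi_D(\alpha,t)|&\le Ce^{D|\Im\sqrt\alpha|+2|\Im\sqrt t|}&&(\alpha,t\in\C),\\
|\Phi_D(\alpha,t)|&\le\min\{1,\ \sech(2\sqrt\alpha)+C/D\}&&(t\ge\alpha\ge0).
\end{align*}
For $\delta\in(0,1)$, put
\[
\tilde H=\frac\lambda2\sum_a\omega_av_a\,\frac{1-h(\delta^2t_a)\Phi_D(\epsilon\lambda,t_a)}{t_a}.
\]
On $\K_\epsilon$, we have $|f-\tilde H|\le\frac\lambda2\sum_ah(\delta^2t_a)|\Phi_D(\epsilon\lambda,t_a)|$. One arm has $t_a\ge\lambda/2$ and contributes at most $16/\delta^2$, by \eqref{eq:h}. The other has $t_a\ge\epsilon\lambda$, so that $\lambda h(\delta^2t_a)\le16/(\epsilon\delta^2)$. Therefore
\[
|f-\tilde H|\le\frac1{2\epsilon}\Big\{g_*(\epsilon\lambda)+\frac{16C}{D\delta^2}+\frac{32\epsilon}{\delta^2}\Big\}.
\]

It remains to check the growth. By \eqref{eq:q}, and the maximum principle in $|t_a|\le1$, the fraction in $\tilde H$ is at most
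\[
C'(1+|t_a|)^{-1}\exp\{(2+\delta+D\sqrt\epsilon)q(z)\}
\]
in modulus, where $C'$ does not depend on $\epsilon$. Also $|v_a|\le|t_a|+2q(z)^2$. Hence, once $D\sqrt\epsilon\le\delta/4$,
\[
|\tilde H(z)|\le C''|z|e^{(2+3\delta/2)q(z)} .
\]
Define $H$ by \eqref{eq:dilate}. It satisfies \eqref{eq:growth} with $\sigma=(2+3\delta/2)/(1+\delta)<2$. Since $g_*(\epsilon\lambda)\le l_0+l_1\epsilon\lambda$ and $l_0\le1$, the stated error bound follows by choosing $\delta$ small, then $D$ large, and then $\epsilon$ small.\qed

\end{document}
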